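\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}^2(X)}
\newcommand{\Lb}{\mathrm{Lip}_{bs}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title[Nonsymmetric diffusions on metric measure spaces]{Lagrangian and Eulerian curvature bounds for nonsymmetric diffusions on metric measure spaces}
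\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the operator $L=\Delta+\alpha$ for a bounded measurable $1$-form $\alpha$ on an infinitesimally Hilbertian metric measure space with Gaussian volume growth and the Sobolev-to-Lipschitz property. For all $K\in\R$ and $N\in[1,\infty]$ we prove that Ketterer's entropic curvature-dimension condition is equivalent to Bochner inequalities for $L$, to an evolution variational inequality, to the Bakry-Ledoux gradient estimate, and to a Wasserstein control combined with a first order approximation property. This was known for smooth forms on compact manifolds, and for metric measure spaces in the symmetric case. We need no derivative or divergence of $\alpha$, no local compactness, and no curvature bound for the underlying space.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
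\noindent
This article is about curvature bounds for diffusion operators $L=\Delta+\alpha$ when neither the space nor the $1$-form $\alpha$ is smooth. For smooth $\alpha$ on an $n$-dimensional Riemannian manifold $M$, the curvature of $L$ is the Bakry-Emery tensor
\[
\ric^N_{M,\alpha}=\ric_M-\nabla^s\alpha-\tfrac1{N-n}\,\alpha\otimes\alpha .
\]

If $\alpha$ is exact, it can be absorbed into the reference measure, and there is a complete nonsmooth theory. Lott, Sturm and Villani \cite{LV,Stu} express lower Ricci bounds through convexity of the entropy along Wasserstein geodesics. For infinitesimally Hilbertian spaces this Lagrangian condition agrees with the Eulerian one given by Bochner's inequality. That is a theorem of Ambrosio, Gigli and Savar\'e \cite{AGS14b,AGMR,AGS15} for $N=\infty$, and of Erbar, Kuwada and Sturm \cite{EKS} for $N<\infty$; see also \cite{AMS}.

For general $\alpha$, Ketterer \cite{Ket} replaced the entropy along a geodesic $\Pi$ with marginals $\mu_s$ by
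\begin{equation}\label{h}
h_\Pi(s)=\Ent(\mu_s)-\phi_s(\Pi),\qquad \phi_s(\Pi)=\int\!\!\int_0^s\alpha(\dot\gamma_r)\,dr\,d\Pi(\gamma).
\end{equation}
He defined a curvature-dimension condition on arbitrary metric measure spaces by convexity of $h_\Pi$. His main result \cite[Theorem 1.1]{Ket} concerns a smooth form on a compact manifold and $N=\infty$. It says that this condition is equivalent to $\ric^\infty_{M,\alpha}\geq K$, to an evolution variational inequality, to Wasserstein contraction and to the Bakry-Emery condition. On manifolds, finite $N$ is treated in \cite[Section 4]{Ket} and, for the semigroup, by Wang \cite{Wan} and Kuwada \cite{Kuw15}. On $RCD$ spaces, Suzuki \cite{Suz} constructed nonsymmetric diffusions, and Han \cite{Han} characterized monotone vector fields by contraction of their first order flows. To our knowledge, the Lagrangian and Eulerian conditions for $\Delta+\alpha$ have not been shown to be equivalent on nonsmooth spaces.

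We prove this equivalence for every $N$ and every bounded measurable $\alpha$. The space only has to satisfy the assumptions (H1)--(H3) of Section 2, which are the usual ones of the symmetric theory. The result cannot be obtained by adding a bound for $\nabla^s\alpha$ to a Ricci bound, since neither need exist (Section 8).

Two steps require new arguments. First, the Wasserstein control rests on a cancellation of line integrals, so the same geodesic has to be used at both of its ends. We achieve this with a penalized transport problem whose optimizers automatically have bounded densities and bounded supports (Section 4). Second, the flow is not a gradient flow, and the action estimate of \cite{AGS15} produces a commutator between the drift and the semigroup. We show that the gradient estimate itself makes this commutator small, with no regularity of $\alpha$ (Lemma \ref{comm}).

Let $P_t$ be the semigroup of $L$, and let $\HH_t$ be the dual flow on the set $\DD$ of probability measures with finite entropy and second moment. The other notions in the theorem are defined in Section 3.

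\begin{theorem}\label{main}
Let $(X,\de,\m)$ satisfy {\rm(H1)--(H3)}, let $\alpha$ be a $1$-form with $|\alpha|\in L^\infty(\m)$, and let $K\in\R$, $N\in[1,\infty]$. The five conditions below are equivalent.
\begin{itemize}
\item[(i)] $L$ satisfies the Bochner inequalities $B(K,N)$.
\item[(ii)] $(X,\de,\m,\alpha)$ satisfies $CD^e(K,N)$.
\item[(iii)] $\HH_t\mu$ is an $EVI_{K,N}$-flow curve for each $\mu\in\DD$.
\item[(iv)] $\HH_t$ satisfies the Wasserstein control \eqref{control}, and $X$ has stable gradients.
\item[(v)] $P_t$ satisfies the gradient estimate $BL(K,N)$.
\end{itemize}
If they hold, any two measures in $\DD$ are joined by a unique optimal plan $\Pi$, this plan is induced by a map, and $h_\Pi$ is $(K,N)$-convex. Moreover, $|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|$ for all $f\in W^{1,2}(X)$, and $\HH_t$ extends continuously to $\PP$, giving an $EVI_{K,N}$-flow curve from every initial measure.
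\end{theorem}

Stability of gradients is a first order property of $(X,\de,\m)$ alone. It holds on manifolds, on all $RCD(K',\infty)$ spaces and on doubling spaces with a Poincar\'e inequality, and it can be omitted if $\alpha=0$ (Remark \ref{auto}). We do not know whether it can always be omitted. Theorem \ref{main} contains \cite[Theorem 1.1]{Ket}. The definitions in \cite{Ket} also allow unbounded square integrable forms, which we do not treat.

\section{Preliminaries}
\paragraph{\textbf{Metric measure spaces}}
Throughout, $(X,\de)$ is complete and separable, $\m$ is a Borel measure with full support, and we assume:
\begin{itemize}
\item[(H1)] $\m(B_r(x_0))\le A_0e^{A_0r^2}$ for some $x_0$, some $A_0$ and all $r>0$;
\item[(H2)] $V:=W^{1,2}(X,\de,\m)$ is a Hilbert space;
\item[(H3)] every $f\in V$ with $|\nabla f|\le1$ has a $1$-Lipschitz representative.
\end{itemize}
Integrals without a specified measure refer to $\m$. By $\Lb$ we denote the Lipschitz functions with bounded support, and by $\lip f$ the slope of $f$. For $R\ge1$, $\chi_R:X\to[0,1]$ is a $1/R$-Lipschitz function equal to $1$ on $B_R(x_0)$ and to $0$ outside $B_{2R}(x_0)$. We write $(u\oplus v)(x,y)=u(x)+v(y)$. If $c$ is continuous, then
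\begin{equation}\label{full}
u\oplus v\le c\quad\m\otimes\m\text{-a.e.}\quad\Longrightarrow\quad u\oplus v\le c\text{ on }X'\times X'
\end{equation}
for a set $X'$ of full measure. Indeed, take the points $x$ for which $(x,u(x),v(x))$ lies in the support of $(\mathrm{id},u,v)_\star\m$.

A \emph{plan} is a probability measure $\Pi$ on absolutely continuous curves $\gamma:[0,1]\to X$ with finite energy $\int\!\int_0^1|\dot\gamma_s|^2ds\,d\Pi$. Its marginals are written $\mu_s=(e_s)_\star\Pi$. It is a \emph{test plan} if $\mu_s\le C\m$ for all $s$, and \emph{regular} if it is a countable convex combination of test plans. It is \emph{optimal} if it is concentrated on geodesics and has energy $W_2^2(\mu_0,\mu_1)$. Every geodesic of the Wasserstein space $(\PP,W_2)$ comes from an optimal plan \cite{Lis}. Optimality passes to plans $\Pi'\le C\Pi$, to subintervals and to the reversed plan.

\smallskip
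\paragraph{\textbf{Sobolev functions and $1$-forms}}
We use the first order calculus of \cite{AGS14a,Gig18,GP}. The function $|\nabla f|$ is the minimal $G\in L^2$ such that $\int|f(\gamma_1)-f(\gamma_0)|d\Pi\le\int\!\int_0^1G(\gamma_s)|\dot\gamma_s|ds\,d\Pi$ for all test plans. For Lipschitz $f$ it is bounded by the ascending slope. For any reference measure that is finite on bounded sets and any $f\in W^{1,2}$, there are $f_n\in\Lb$ with
\begin{equation}\label{density}
f_n\to f,\qquad \lip f_n\to|\nabla f|\qquad\text{in }L^2;
\end{equation}
see \cite{AGS13,GP}. By (H2) we can fix a sequence $g_0=0,g_1,g_2,\dots$ in $\Lb$ that is dense in $V$.

We fix a $1$-form $\alpha$ in the sense of \cite{Gig18} with $|\alpha|\le\Lambda$. The corresponding vector field is $Z$, and $Zf=\alpha(\nabla f)$. Since differentials generate the cotangent module,
\begin{equation}\label{gen}
\inf_k|Z-\nabla g_k|=0\qquad\m\text{-a.e.}
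\end{equation}
By \cite[Theorem 2.3.18]{Gig18}, a test plan has for a.e.\ $s$ a velocity $\dot\gamma_s$ in the pullback under $e_s$ of the tangent module, which is a Hilbert module. Its norm is the metric speed, and $df(\dot\gamma_s)=(f\circ\gamma)'(s)$ for $f\in V$. By \eqref{gen}, the function $\alpha(\dot\gamma_s)$ is determined by the derivatives $(g_k\circ\gamma)'$, so it does not depend on the test plan. Hence \eqref{h} makes sense for regular plans. The line integral is additive and changes sign under reversal.

The Hopf-Lax semigroup is $Q_s\varphi(x)=\inf_y\{\varphi(y)+\de(x,y)^2/2s\}$. For bounded Lipschitz $\varphi$ it is Lipschitz in $(s,x)$, and by \cite[Section 3]{AGS14a}
\begin{equation}\label{HJ}
\partial_sQ_s\varphi\le-\tfrac12|\nabla Q_s\varphi|^2\ \text{ a.e.},\qquad \liminf_{s\downarrow0}\frac{Q_s\varphi-\varphi}s\ge-\tfrac12(\lip\varphi)^2 .
\end{equation}
For $\varphi\in\Lb$ the supports of $Q_s\varphi$, $s\le1$, are uniformly bounded. Kantorovich duality reads $\frac12W_2^2(\mu,\nu)=\sup_{\varphi\in\Lb}\{\int Q_1\varphi\,d\nu-\int\varphi\,d\mu\}$.

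\smallskip
\paragraph{\textbf{Entropy}}
Choose $U=A_1\de(\cdot,x_0)^2$ with $A_1>0$ and $\int e^{-U/2}<\infty$, and put $\zeta=e^{-U}$. The entropy $\Ent(\rho\m)=\int\rho\log\rho$ equals the relative entropy with respect to the finite measure $\zeta\m$, minus $\int U\rho$. So it is lower semicontinuous on $\PP$, and
\begin{equation}\label{low}
\Ent(\mu)\ge-C_\nu\big(1+W_2^2(\mu,\nu)\big)\qquad\text{for }\mu,\nu\in\PP.
\end{equation}
Its domain $\DD$ is dense in $\PP$. A family with bounded entropies and second moments is tight, has uniformly integrable densities, and its weak limit points lie in $\DD$.

For probability measures we write $\mu^k\nearrow\mu$ if $c_k\mu^k$ increases to $\mu$ for some $c_k\uparrow1$. By monotone and dominated convergence, for $\mu\ll\m$ in $\PP$,
\begin{equation}\label{mono}
\mu^k\nearrow\mu\quad\Longrightarrow\quad W_2(\mu^k,\mu)\to0,\quad\Ent(\mu^k)\to\Ent(\mu).
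\end{equation}
The functional $\Ent_\epsilon(\rho)=1+\log\epsilon+\int\!\int_0^\rho\log(1+r/\epsilon)\,dr\,d\m$ is $C^1$ on $L^2_+$. If also $\rho\m\in\PP$, it equals $\int[\rho\log(\rho+\epsilon)+\epsilon\log(1+\rho/\epsilon)]$, which decreases to $\Ent(\rho\m)$ as $\epsilon\downarrow0$.

\smallskip
\paragraph{\textbf{The semigroup}}
The form
\[
\E(u,v)=\int\langle\nabla u,\nabla v\rangle-\int v\,Zu,\qquad u,v\in V,
\]
is bounded, and $\E(u,u)\ge\frac12\|\nabla u\|_2^2-\frac{\Lambda^2}2\|u\|_2^2$. By the standard theory of forms \cite{Ouh}, $L=\Delta+Z$ with domain $D(\Delta)$ generates an analytic semigroup $P_t$ on $L^2$, which is positive and $L^\infty$-contractive. By Duhamel's formula it is strongly continuous on $V$. The adjoint $P_t^*$ is $L^1$-contractive, and for $t>0$ it is a smooth family of bounded operators $V^*\to V$. We extend $P_t$ to nonnegative measurable functions by monotone limits, allowing the value $\infty$. Note that $P_t^*$ need not preserve $L^\infty$.

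\begin{lemma}\label{flow}
For $\mu=\rho\m\in\DD$, the measures $\HH_t\mu:=(P_t^*\rho)\m$, $t\ge0$, form a $W_2$-continuous curve in $\DD$. For $t\le T$ their second moments are bounded in terms of $T$, $\Ent(\mu)$ and $\int Ud\mu$. Moreover $\Ent(\HH_t\mu)\le\Ent(\mu)+\Lambda^2t/4$. In particular, $t\mapsto\Ent(\HH_t\mu)$ is right continuous.
\end{lemma}
\begin{proof}
Put $\zeta_\epsilon=\zeta+\epsilon$ and $F_\epsilon(\rho)=\int\!\int_0^\rho\log(1+r/\zeta_\epsilon)dr\,d\m$. Then $F_\epsilon(\rho)\le F_0(\rho)\le\Ent(\mu)+\int Ud\mu+\int\zeta$. Let $\rho_t=P_t^*(\rho\wedge k)$ and $\ell=\log(1+\rho_t/\zeta_\epsilon)\in V$. Since $\nabla\rho_t=(\rho_t+\zeta_\epsilon)\nabla\ell+\rho_t\nabla\log\zeta_\epsilon$,
\[
\frac d{dt}F_\epsilon(\rho_t)=-\E(\ell,\rho_t)\le-\frac12\int(\rho_t+\zeta_\epsilon)|\nabla\ell|^2+\Lambda^2+\int\rho_t|\nabla\log\zeta_\epsilon|^2 .
\]
With $a=U\zeta/2\zeta_\epsilon$ we have $|\nabla\log\zeta_\epsilon|^2\le Ca$. Young's inequality and convexity of the exponential give
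\[
\int\rho_ta\le F_\epsilon(\rho_t)+\int\zeta_\epsilon(e^a-1)\le F_\epsilon(\rho_t)+\int e^{-U/2}.
\]
Apply Gronwall's lemma and let $\epsilon\to0$:
\[
\sup_{t\le T}\int U\rho_t+\int_0^T\!\!\int\frac{|\nabla\rho_t|^2}{\rho_t+\zeta}\,d\m\,dt\le C_T(1+F_0(\rho)).
\]
Hence $\int_s^t\!\int(1+\sqrt U)(|\nabla\rho_r|+\rho_r)\,d\m\,dr\le C\sqrt{t-s}$, uniformly in $k$. Test the equation with $\chi_R$ and with $\chi_RU$ and let $R\to\infty$. This shows that mass is conserved and that $\int U\rho_t$ is H\"older continuous, uniformly in $k$. Conservation of mass and $L^2$-continuity give $L^1$-continuity. Letting $k\to\infty$ we get $W_2$-continuity and the moment bound.

If $\rho\in L^2$, $\rho_t=P^*_t\rho$ and $\ell=\log(1+\rho_t/\epsilon)$, then
$\frac d{dt}\Ent_\epsilon(\rho_t)=-\int(\rho_t+\epsilon)|\nabla\ell|^2+\int\rho_tZ\ell\le\Lambda^2/4$.
The entropy bound follows, for general $\rho$ by \eqref{mono}.
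\end{proof}

\paragraph{\textbf{Comparison functions}}
Let $W\ge0$, set $1/\infty=0$, and let $\sin_{K/N}$ solve $u''+\frac KNu=0$, $u(0)=0$, $u'(0)=1$. If $KW^2<N\pi^2$, then for each $h:[0,1]\to\R$ there is a unique solution $\bar h$ of
\begin{equation}\label{ode}
\bar h''=KW^2+\tfrac1N(\bar h')^2,\qquad\bar h(0)=h(0),\quad\bar h(1)=h(1).
\end{equation}
Indeed, for $N<\infty$ the equation is linear in $e^{-\bar h/N}$. One finds $\bar h'(0)=\Phi(W,h(1)-h(0))$, where $\Phi(W,D)=D-\frac K2W^2$ if $N=\infty$, and otherwise
\[
\Phi(W,D)=\frac{NW}{\sin_{K/N}(W)}\Big(\sin_{K/N}'(W)-e^{-D/N}\Big).
\]
We set $\Phi=-\infty$ if $KW^2\ge N\pi^2$. Then $\Phi$ is continuous with values in $[-\infty,\infty)$, and $\Phi(W,D)\le D-\frac K2W^2$ since $\bar h''\ge KW^2$. Sturm comparison for $e^{-h/N}$ (or convexity, if $N=\infty$) shows the following. If $h$ is continuous on $[0,1]$ and locally Lipschitz on $(0,1)$, then
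\begin{equation}\label{sturm}
h''\ge KW^2+\tfrac1N(h')^2\text{ weakly}\quad\Longrightarrow\quad KW^2<N\pi^2\text{ and }h\le\bar h .
\end{equation}

\section{Curvature-dimension conditions for measurable $1$-forms}
\noindent
For a regular optimal plan with endpoints in $\DD$ we write $W=W_2(\mu_0,\mu_1)$ and
\[
D(\Pi)=h_\Pi(1)-h_\Pi(0)=\Ent(\mu_1)-\Ent(\mu_0)-\phi_1(\Pi).
\]

\begin{definition}
$(X,\de,\m,\alpha)$ satisfies $CD^e(K,N)$ if any two probability measures with bounded densities and bounded supports are joined by an optimal test plan $\Pi$ with $KW^2<N\pi^2$ and $h_\Pi\le\bar h_\Pi$. We call $h_\Pi$ \emph{$(K,N)$-convex} if this comparison holds for the restriction of $\Pi$ to every subinterval.
\end{definition}

\begin{definition}
A locally absolutely continuous curve $(\mu^t)_{t>0}$ in $\DD$ is an \emph{$EVI_{K,N}$-flow curve} if for each $\nu\in\DD$ and a.e.\ $t$ there is a regular optimal plan $\Pi^t$ from $\mu^t$ to $\nu$ with
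\begin{equation}\label{evi}
\frac d{dt}\frac12W_2^2(\mu^t,\nu)\le\Phi\big(W_2(\mu^t,\nu),D(\Pi^t)\big).
\end{equation}
\end{definition}

\begin{remark}
The first definition is the convexity condition of \cite[Definition 3.2]{Ket}, tested on boundedly supported measures. For $N=\infty$ it is called $CD(K,\infty)$ there, and it reads
\[
h_\Pi(s)\le(1-s)h_\Pi(0)+sh_\Pi(1)-\tfrac K2s(1-s)W^2 .
\]
For $N=\infty$, \eqref{evi} is the inequality of \cite[Definition 7.3]{Ket}. For $\alpha=0$ both inequalities are those of \cite{EKS}.
\end{remark}

\begin{definition}
The \emph{Wasserstein control} is the inequality
\begin{equation}\label{control}
W_2^2(\HH_s\mu,\HH_t\nu)\le e^{-2K\vartheta}W_2^2(\mu,\nu)+2N(\sqrt s-\sqrt t)^2\int_0^1e^{-2K\vartheta r}dr
\end{equation}
for $\mu,\nu\in\DD$ and $s,t>0$, where $\vartheta=(s+\sqrt{st}+t)/3$. If $N=\infty$, only $s=t$ is allowed and the last term is $0$.

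We say $X$ has \emph{stable gradients} if for $f\in\Lb$ and $0\le\sigma\in L^1\cap L^2$ there are $f_n\in\Lb$ with $f_n\to f$ in $L^2$ and $\limsup_n\int(\lip f_n)^2\sigma\le\int|\nabla f|^2\sigma$.
\end{definition}

\begin{definition}
$P_t$ satisfies $BL(K,N)$ if for $f\in\Lb$ and $t>0$
\begin{equation}\label{BL}
e^{2Kt}|\nabla P_tf|^2+\kappa(t)(LP_tf)^2\le P_t|\nabla f|^2,\qquad\kappa(t)=\frac{4Kt^2}{N(1-e^{-2Kt})},
\end{equation}
with $\kappa(t)=2t/N$ if $K=0$.

$L$ satisfies $B(K,N)$ if every $f\in D(\Delta)$ has $y:=|\nabla f|\in V$ and
\begin{equation}\label{boch}
\Gamma_2(f;g):=-\int y\langle\nabla y,\nabla g-gZ\rangle+\int Lf\,\dv(g\nabla f)\ge\int g\,(Ky^2+\mathcal R)
\end{equation}
both for $\mathcal R=|\nabla y|^2$ and for $\mathcal R=(Lf)^2/N$. Here $g$ ranges over all $0\le g\in V\cap L^\infty$ with $y|\nabla g|\in L^2$, and $\dv(g\nabla f)=g\Delta f+\langle\nabla g,\nabla f\rangle$.
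\end{definition}
\noindent
For smooth data, $\Gamma_2(f;g)=\int g\,(\frac12L|\nabla f|^2-\langle\nabla f,\nabla Lf\rangle)$. In \eqref{boch} no derivative falls on $Z$.

\section{Wasserstein control}
\noindent
Here we prove (ii)$\Rightarrow$(iv)$\Rightarrow$(v). The first lemma is a variant of the first variation formulas in \cite{Gig15,AGMR}. It applies to a prescribed plan whose initial density may vanish.

\begin{lemma}\label{first}
Let $\Pi$ be an optimal test plan on curves in a bounded set $B$, with $\mu_0=w^3\m$ and $0\le w\in V\cap L^\infty$. Let $\varphi$ be Lipschitz on bounded sets, and assume that $\varphi-\frac12\de(\cdot,\gamma_1)^2$ is maximal at $\gamma_0$ for $\Pi$-a.e.\ $\gamma$. Then
\[
\liminf_{s\downarrow0}\frac{h_\Pi(s)-h_\Pi(0)}s\ge-\E(\varphi,w^3).
\]
\end{lemma}
\begin{proof}
\textbf{1.} Maximality gives $|\nabla\varphi|(\gamma_0)\le|\dot\gamma|$ and $\varphi(\gamma_s)-\varphi(\gamma_0)\le-s(1-\frac s2)|\dot\gamma|^2$. For $G\in L^2(B)$ we have $G\circ e_r\to G\circ e_0$ in $L^2(\Pi)$ as $r\to0$, because $\mu_r\le C\m$ and bounded continuous functions are dense. Expanding the square,
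\[
\frac1s\int_0^s\!\!\int|\dot\gamma_r+\nabla\varphi|^2d\Pi\,dr\le W^2-(2-s)W^2+W^2+o(1)\to0 .
\]
Therefore $\phi_s(\Pi)/s\to-\int w^3Z\varphi$. Put $\delta_sg=(g(\gamma_s)-g(\gamma_0))/s$. Then also $\delta_sw\to-\langle\nabla w,\nabla\varphi\rangle(\gamma_0)$ in $L^1(\Pi)$. The speeds are bounded, so $\|\delta_sg\|_{L^2(\Pi)}\le C\|\nabla g\|_2$, and the convergence holds weakly in $L^2(\Pi)$ too.

\textbf{2.} Let $\eta=s^{2/5}$, $w_\eta=\max(w,\eta)$ and $F=3\log w_\eta$. From $r\log r\ge rF+r-e^F$ we get $\Ent(\mu_s)\ge\int Fd\mu_s-\eta^3\m(B)$. Clearly $\Ent(\mu_0)\le\int Fd\mu_0$. Since $\log\frac xy\ge\frac{x-y}y-\frac{(x-y)^2}{xy}$,
\[
\frac{\Ent(\mu_s)-\Ent(\mu_0)}s\ge3\int\frac{\delta_sw_\eta}{w_\eta(\gamma_0)}d\Pi-\frac{Cs}{\eta^2}-\frac{\eta^3\m(B)}s .
\]
The last two terms are $O(s^{1/5})$. Further, $\|\nabla(w_\eta-w)\|_2\to0$, and $1/w_\eta\to1/w$ in $L^2(w^3\m)$. By Step 1 the first term tends to $-\int\langle\nabla\varphi,\nabla w^3\rangle$.
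\end{proof}

The next proof is modelled on the invariance criterion for closed convex sets \cite{Ouh}. The distance to the set of admissible pairs of potentials is measured by an entropy-transport problem of the type studied in \cite{LMS}.

\begin{proposition}\label{ctrl}
$CD^e(K,N)$ implies \eqref{control}.
\end{proposition}
\begin{proof}
\textbf{1.} Fix $s,t$ and $f,g\in\Lb$ with $f\oplus g\le\de^2/2$. Let $\chi=\chi_R$ equal $1$ on their supports. For $r\in[0,1]$ put $f_r=P_{sr}f$, $g_r=P_{tr}g$, $u_r=\chi f_r$, $v_r=\chi g_r$, $\lambda_r=e^{-2K\vartheta r}$ and
\[
c_r=\tfrac12\lambda_r\de^2+N(\sqrt s-\sqrt t)^2\textstyle\int_0^r\lambda_q\,dq .
\]
For finite measures $\pi\ge0$ on $X^2$ with marginal densities $\rho,\tilde\rho\in L^{4/3}$ define
\[
J_r(\pi)=\int(u_r\oplus v_r-c_r)\,d\pi-\frac34\int(\rho^{4/3}+\tilde\rho^{4/3}),\qquad J(r)=\sup_\pi J_r(\pi)\ge0 .
\]
Restricting $\pi$ to $\{u_r\oplus v_r>c_r\}$ does not decrease $J_r$, and this set lies in $B\times B$ for a bounded $B$ independent of $r$. Measures on $B\times B$ with $J_r(\pi)\ge0$ have marginals bounded in $L^{4/3}(B)$, so they are tight. Hence maximizers exist. Since $u_r,v_r$ are continuous in $L^4$, the function $J$ is continuous. Also $J(0)=0$.

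\textbf{2.} Fix $r>0$ and a maximizer $\pi$ on $B\times B$. Omit the index $r$ on $u,v,c,\lambda$, and write $\rho=w^3$, $\tilde\rho=z^3$. Vary $\pi$ by adding small multiples of $\m\otimes\m$ on bounded rectangles, and by scaling. With \eqref{full} this gives
\[
(u-w)\oplus(v-z)\le c\ \text{ on }X'\times X',\qquad\text{with equality }\pi\text{-a.e.}
\]
Consequently $J(r)=\frac14\int(w^4+z^4)$ and $w,z\le\|f\|_\infty+\|g\|_\infty$. Moreover, $\pi$ is an optimal coupling, and equality holds a.e.\ for every optimal coupling with the same marginals.

Assume $p=\pi(X^2)>0$. The function
\[
\varphi(x)=\inf_{y\in X'\cap B}\{c(x,y)-(v-z)(y)\}
\]
is Lipschitz on bounded sets. We have $\varphi\ge u-w$ a.e., with equality a.e.\ on $\{w>0\}$. Thus $w=(u-\varphi)_+\in V$. Define $\psi$ symmetrically, so that $z=(v-\psi)_+\in V$.

Let $\Pi$ be the plan from $\rho\m/p$ to $\tilde\rho\m/p$ given by $CD^e(K,N)$, and let $\bar h=\bar h_\Pi$. Lemma \ref{first} applies to $\Pi$ with $\varphi/\lambda$, and to the reversed plan with $\psi/\lambda$. It gives $-\E(\varphi,\rho)\le\lambda p\,\bar h'(0)$ and $-\E(\psi,\tilde\rho)\le-\lambda p\,\bar h'(1)$. Let $\theta$ be affine with $\theta(0)=\sqrt s$ and $\theta(1)=\sqrt t$. By \eqref{ode}, $(\theta^2\bar h')'\ge KW^2\theta^2-N(\theta')^2$. Since $\int_0^1\theta^2=\vartheta$, integration yields
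\begin{equation}\label{monot}
-s\E(\varphi,\rho)-t\E(\psi,\tilde\rho)\le\lambda p\big(N(\sqrt s-\sqrt t)^2-K\vartheta W^2\big)=\int\partial_rc_r\,d\pi .
\end{equation}

\textbf{3.} Since $u=\varphi+w$ on $\{w>0\}$, locality gives
\[
\int\rho\,\partial_ru_r=-s\E(f_r,\chi\rho)=-s\E(\varphi,\rho)-s\E(w,w^3)+s\,\mathrm{err},
\]
where $\mathrm{err}=\int[f_r\langle\nabla\chi,\nabla\rho\rangle-\rho\langle\nabla\chi,\nabla f_r\rangle-\rho f_rZ\chi]$. By Young's inequality and the bound on $w$,
\begin{align*}
\E(w,w^3)&\ge2\int w^2|\nabla w|^2-C\int w^4,\\
\mathrm{err}&\le\int w^2|\nabla w|^2+C\int w^4+C\int_{X\setminus B_R(x_0)}(f_r^2+|\nabla f_r|^2),
\end{align*}
with $C$ independent of $R$. The last integral tends to $0$ as $R\to\infty$, uniformly in $r$, because $\{f_r\}$ is compact in $V$. The same estimates hold for $v$. With \eqref{monot} we obtain
\[
\limsup_{\delta\downarrow0}\frac{J(r)-J(r-\delta)}\delta\le(\partial_rJ_r)(\pi)\le CJ(r)+\epsilon_R,\qquad\epsilon_R\to0 .
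\]
This is trivial if $p=0$. By Gronwall's lemma, $J(1)\to0$ as $R\to\infty$.

\textbf{4.} Let $\pi$ be an optimal coupling of $\mu,\nu$ with bounded densities and supports. In $J_1(p\pi)\le J(1)$ let $R\to\infty$, divide by $p$, and let $p\to0$. We get $\int f\,d\HH_s\mu+\int g\,d\HH_t\nu\le\int c_1d\pi$. Kantorovich duality gives \eqref{control}, and \eqref{mono} extends it to $\DD$.
\end{proof}

\begin{lemma}\label{stable}
$CD^e(K,N)$ implies that $X$ has stable gradients.
\end{lemma}
\begin{proof}
Let $f\in\Lb$, let $G$ be a bounded Borel version of $|\nabla f|$, and put $\m'=(1+\sigma)\m$. By \eqref{density} for $\m'$, it suffices to show $|(f\circ\gamma)'|\le G(\gamma)|\dot\gamma|$ a.e.\ for every test plan $\Pi$ of $(X,\de,\m')$. We may assume that its curves lie in a bounded set. The $\m$-densities of its marginals $\mu_s$ are then bounded in $L^2$.

Join normalized truncations of $\mu_s$ and $\mu_r$ by a plan given by $CD^e(K,N)$, with marginals $\eta_q$. It is a test plan for $\m$, so
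\[
\Big|\int f\,d(\eta_1-\eta_0)\Big|\le W_2(\eta_0,\eta_1)\sup_q\|G\|_{L^2(\eta_q)}.
\]
Since $|\phi_q|\le\Lambda W$, all these $\eta_q$ have uniformly bounded entropies and supports. On such a family $\eta\mapsto\int G^2d\eta$ is $W_2$-continuous, by uniform integrability. Remove the truncation and let $r\to s$. For a.e.\ $s$ and all $\lambda>0$ we find
\[
\Big|\int(f\circ\gamma)'(s)\,d\Pi\Big|\le\|G\|_{L^2(\mu_s)}\|\dot\gamma_s\|_{L^2(\Pi)}\le\int\Big(\frac\lambda2G(\gamma_s)^2+\frac1{2\lambda}|\dot\gamma_s|^2\Big)d\Pi .
\]
This also holds for every restriction of $\Pi$, and hence for the integrands. Minimize over rational $\lambda$.
\end{proof}

\begin{proposition}\label{dual}
If $X$ has stable gradients, \eqref{control} implies $BL(K,N)$.
\end{proposition}
\begin{proof}
We use Kuwada's duality argument \cite{Kuw10,Kuw15} in integrated form. Let $f\in\Lb$ and $F=P_tf$. We apply \eqref{control} to normalized restrictions of $\m$, and bound $W_2(\mu,\nu)$ by the product coupling. For $s=t$ this gives $F(x)-F(y)\le C(\lambda+\de(x,y)^2/\lambda)$ a.e., for each $\lambda>0$. So $F$ has a Lipschitz version by \eqref{full}.

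Now let $s=t+\epsilon\eta$ with $\eta\in\R$, and $\eta=0$ if $N=\infty$. Write the right side of \eqref{control} as $AW_2^2+B$. Since $Q_\epsilon f\oplus(-f)\le\de^2/2\epsilon$, we get in the same way
\[
P_sQ_\epsilon f\le Q_{\epsilon/A}F+B/2\epsilon\qquad\m\text{-a.e.}
\]
As $\epsilon\to0$, $A\to e^{-2Kt}$ and $B/\epsilon^2\to\eta^2/\kappa(t)$, read as $0$ if $N=\infty$. Subtract $F$, divide by $\epsilon$, and integrate against a bounded $g\ge0$ with bounded support. By \eqref{HJ}, Fatou's lemma and lower semicontinuity of $\int g|\nabla\cdot|^2$,
\[
\int g\Big(e^{2Kt}|\nabla P_tf|^2+2\eta LP_tf-\frac{\eta^2}{\kappa(t)}\Big)\le\int(\lip f)^2P_t^*g .
\]
The left side is continuous in $f\in L^2$. Stability with $\sigma=P_t^*g$ therefore lets us replace $\lip f$ by $|\nabla f|$. As $g$ is arbitrary, the inequality holds pointwise a.e. Maximize over rational $\eta$.
\end{proof}

\section{Bochner inequalities and gradient estimates}
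\noindent
We write $\Gamma(f,k)=\langle\nabla f,\nabla k\rangle$. Step 2 below is Bakry's self-improvement argument \cite{Bak85}, which Savar\'e \cite{Sav} carried over to nonsmooth symmetric forms.

\begin{proposition}\label{toboch}
$BL(K,N)$ implies $B(K,N)$.
\end{proposition}
\begin{proof}
Consider the algebra $\A=\{f\in D(\Delta):f,|\nabla f|\in L^\infty\}$. By (H3) and cutting off, \eqref{BL} holds on $\A$. Hence $P_t$ maps $\A$ and $\Lb$ into $\A$ for $t>0$. So $\A$ is a core for $L$, that is, it is dense in $D(\Delta)$.

\textbf{1.} Let $f\in\A$ with $Lf\in V$, and put $u=|\nabla f|^2$. By \eqref{BL}, $(P_tu-u)/t\ge b_t$, where
\[
b_t\to2\big(\Gamma(f,Lf)+Ku+(Lf)^2/N\big)\quad\text{in }L^1\text{ as }t\to0.
\]
Thus $u_t=\frac1t\int_0^tP_su\,ds$ satisfies $\E(u_t,g)\le-\int b_tg$ for $0\le g\in V\cap L^\infty$. The choice $g=u_t$ shows that $u_t$ is bounded in $V$. So $u\in V$, and after an integration by parts
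\begin{equation}\label{plain}
-\tfrac12\E(u,g)+\int Lf\,\dv(g\nabla f)-K\int gu\ \ge\ \frac1N\int g(Lf)^2 .
\end{equation}
Taking $g=u$ bounds $\|u\|_V$ in terms of $\|u\|_\infty$ and $\|f\|_{D(\Delta)}$. Approximating $f$ by $P_\delta f$, we get $u\in V$ and \eqref{plain} for all $f\in\A$.

\textbf{2.} Let $B(f,k;g)$ be the polarization in $f$ of the left side of \eqref{plain}. Extend it to $\A+\R$ by ignoring constants. It is linear in $g\in V\cap L^\infty$, and $B(f,f;g)\ge0$ if $g\ge0$. Hence
\begin{equation}\label{order}
|g'|\le\delta g\quad\Longrightarrow\quad|B(f,k;g')|\le\tfrac\delta2\big(B(f,f;g)+B(k,k;g)\big).
\end{equation}
Put $2H_f(p,q)=\Gamma(p,\Gamma(f,q))+\Gamma(q,\Gamma(f,p))-\Gamma(f,\Gamma(p,q))$. For $p,q\in\A+\R$ and $a\in V\cap L^\infty$, the Leibniz rule gives $L(pq)=pLq+qLp+2\Gamma(p,q)$ and $\E(a,qg)-\E(qa,g)=\int g(aLq+2\Gamma(a,q))$. It follows that
\begin{align*}
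B(f,pq;g)&=B(f,p;qg)+B(f,q;pg)+2\int gH_f(p,q),\\
H_{pq}(p,q)&=pH_q(p,q)+qH_p(p,q)+|\nabla p|^2|\nabla q|^2+\Gamma(p,q)^2 .
\end{align*}
Fix $f,k\in\A$, $g\ge0$ and $\delta<1$. Compose a Lipschitz partition of unity of $\R^2$ with $(f,k)$. This gives a finite decomposition $g=\sum_jg^j$ with $0\le g^j\in V\cap L^\infty$, and constants $a_j,a'_j$ such that $p_j=f-a_j$ and $q_j=k-a'_j$ are bounded by $\delta$ on $\{g^j>0\}$. Expand $B(f+p_jq_j,f+p_jq_j;g^j)\ge0$ with the two identities. By \eqref{order}, the terms that still contain a factor $p_j$ or $q_j$ are bounded by
\[
C\delta\Big(B(f,f;g^j)+B(k,k;g^j)+\int g^j\big(|H_f(f,k)|+|H_k(f,k)|\big)\Big),
\]
which is additive in $g^j$. Sum over $j$ and let $\delta\to0$. Since $2H_f(f,k)=\Gamma(k,u)$ and $\Gamma(f,k)^2\le u|\nabla k|^2$,
\[
0\le B(f,f;g)+2\int g\,\Gamma(k,u)+4\int gu|\nabla k|^2 .
\]
By density this holds for all $k\in V$. For $k=-\frac14\log(1+u/\epsilon)$ it gives $\int g|\nabla\sqrt{u+\epsilon}|^2\le B(f,f;g)$. So $y=\sqrt u$ is locally in $V$, and both inequalities \eqref{boch} hold for $f\in\A$. Take $g=\chi_R^2$ and $\mathcal R=|\nabla y|^2$, absorb the terms linear in $\nabla y$, and let $R\to\infty$. This gives $\|y\|_V\le C\|f\|_{D(\Delta)}$.

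\textbf{3.} Let $f_n\in\A$ converge to $f$ in $D(\Delta)$. Then $y_n\to y$ in $L^2$ and weakly in $V$. Choose a compactly supported Lipschitz function $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,M]$ and $|r\theta'(r)|\le1/M$. Test \eqref{boch} for $f_n$ with $g\,\theta(y_n)$. The terms containing $\theta'$ are $O(1/M)$, uniformly in $n$. The other terms on the left converge, because $y_n\theta(y_n)$ is bounded. The right side is lower semicontinuous. Let $n\to\infty$ and then $M\to\infty$, using $y|\nabla g|\in L^2$.
\end{proof}

\begin{proposition}\label{fromboch}
If $B(K,N)$ holds, then \eqref{BL} and $|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|$ hold for all $f\in V$.
\end{proposition}
\begin{proof}
\textbf{1.} Put $f_t=P_tf$ and $y_t=|\nabla f_t|$. In $L^2$, the curve $y_t$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. For a.e.\ $t$ we have $y\,\partial_ty=\Gamma(f_t,Lf_t)$, and $\partial_ty=0$ on $\{y=0\}$. Thus \eqref{boch} with $\mathcal R=|\nabla y|^2$ reads
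\[
\int(\partial_ty+Ky)\,yg+\E(y,yg)\le0 .
\]
Take $g=k/(y+\epsilon)$ with $0\le k\in V\cap L^\infty$. Drop the nonnegative term $\epsilon\int k|\nabla y|^2/(y+\epsilon)^2$ and let $\epsilon\to0$. We obtain $\int(\partial_ty+Ky)k+\E(y,k)\le0$, and by truncation this holds for all $0\le k\in V$. For $k_t=(e^{Kt}y_t-P_ty_0)_+$ it yields $\frac d{dt}\|k_t\|_2^2\le\Lambda^2\|k_t\|_2^2$. So $k_t=0$, which is the second claim.

\textbf{2.} Let $|\nabla f|$ be bounded. By Step 1, $u_t=e^{2Kt}y_t^2$ is bounded and lies in $V$. The other inequality in \eqref{boch} gives, again after truncation,
\[
\int g\,\partial_tu_t+\E(u_t,g)\le-\frac2Ne^{2Kt}\int g(Lf_t)^2\qquad\text{for }0\le g\in V.
\]
Insert $g=P^*_{T-t}\tilde g$ with $0\le\tilde g\in L^2$, use $P_{T-t}(Lf_t)^2\ge(Lf_T)^2$, and integrate in $t$:
\[
u_T+\frac{e^{2KT}-1}{KN}(Lf_T)^2\le P_Tu_0 .
\]
The coefficient equals $\kappa(T)\sinh^2(KT)/(KT)^2\ge\kappa(T)$, so \eqref{BL} holds.

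\textbf{3.} Let $f\in V\cap L^\infty$. Differentiating $\int f_s^2P^*_{\delta-s}\tilde g$ in $s$ and using Step 1, we get
\[
\|f\|_\infty^2\ge2\int_0^\delta P_{\delta-s}(y_s^2)\,ds\ge2y_\delta^2\int_0^\delta e^{2Ks}ds .
\]
So Step 2 applies to $f_\delta$:
\[
e^{2K(t-\delta)}y_t^2+\kappa(t-\delta)(Lf_t)^2\le P_{t-\delta}(y_\delta^2)\le e^{-2K\delta}P_t(y_0^2).
\]
Let $\delta\to0$. A general $f\in V$ is handled by truncation.
\end{proof}

\section{The action estimate}
\noindent
In this section we assume $BL(K,N)$. By Section 5, \eqref{BL} then holds on all of $V$.

\begin{lemma}\label{comm}
There are functions $0\le\omega_t\le(1+e^{-Kt})\Lambda$, tending to $0$ in measure on bounded sets as $t\to0$, such that for every $\psi\in V$
\[
|P_t(Z\psi)-Z(P_t\psi)|\le\omega_t\,(P_t|\nabla\psi|^2)^{1/2}\qquad\text{a.e.\ on }\{P_t|\nabla\psi|^2<\infty\}.
\]
\end{lemma}
\begin{proof}
By \eqref{BL}, the bilinear expression $q_t(\psi,g)=P_t\Gamma(\psi,g)-e^{2Kt}\Gamma(P_t\psi,P_tg)$ is pointwise nonnegative on the diagonal. The Cauchy-Schwarz inequality gives $q_t(\psi,g)^2\le q_t(g,g)P_t|\nabla\psi|^2$ for $g\in\Lb$. Now
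\[
P_t(Z\psi)-Z(P_t\psi)=P_t\langle Z-\nabla g,\nabla\psi\rangle+q_t(\psi,g)+\langle e^{2Kt}\nabla P_tg-Z,\nabla P_t\psi\rangle .
\]
So the estimate holds with $\omega_t=\inf_k\omega_t^k$, where
\[
\omega_t^k=(P_t|Z-\nabla g_k|^2)^{1/2}+q_t(g_k,g_k)^{1/2}+e^{-Kt}|e^{2Kt}\nabla P_tg_k-Z| .
\]
The uniform bound comes from $g_0=0$. For bounded $F$ and a bounded set $B$ we have $P_tF\to F$ in $L^2(B)$, because $|P_t(1_{X\setminus B}F)|\le\|F\|_\infty(1-P_t1_B)$. Also $P_tg_k\to g_k$ in $V$. Hence $\omega_t^k\to2|Z-\nabla g_k|$ in measure on $B$, and \eqref{gen} finishes the proof.
\end{proof}

For a regular plan put $\Omega_\Pi(T)=\sup_{t\le T}\sup_s\|\omega_t\|_{L^2(\mu_s)}$. Up to an arbitrarily small mass, $\Pi$ is a test plan on curves in a bounded set. Therefore
\begin{equation}\label{Omega}
\Omega_\Pi(T)\le(1+e^{|K|T})\Lambda,\qquad\Omega_\Pi(T)\to0\ \text{ as }T\to0 .
\end{equation}

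Deforming a curve by the flow for a time that depends on $s$ is the method of \cite{DS,AGS15,EKS}. We add a free weight $\beta$, which takes the place of the implicit time change in \cite{EKS}.

\begin{proposition}\label{action}
Let $\Pi$ be a test plan with $\mu_0\in\PP$. Let $\tau>0$ and $\beta$ be $C^1$ functions on $[0,1]$, with $\beta=\tau'$ if $N=\infty$. Then $\nu_s=\HH_{\tau(s)}\mu_s$ satisfies
\begin{multline*}
\frac12W_2^2(\nu_0,\nu_1)+\big[\beta(s)\Ent(\nu_s)\big]_0^1-\int_0^1\beta'\Ent(\nu_s)\,ds\\
\le\frac12\int_0^1\Big(\sqrt{A(s)}+|\beta|\,\Omega_\Pi(\max\tau)\Big)^2ds,
\end{multline*}
where $A(s)=e^{-2K\tau}\int|\dot\gamma_s+\beta Z|^2d\Pi+(\tau'-\beta)^2/\kappa(\tau)$. The last term is omitted if $N=\infty$.
\end{proposition}
\begin{proof}
The density of $\mu_s$ is an absolutely continuous curve in $V^*$, with derivative $f\mapsto\int df(\dot\gamma_s)d\Pi$. Hence the density $\sigma_s$ of $\nu_s$ is absolutely continuous in $V$. For a.e.\ $s$ and all $\psi\in V$,
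\[
\int\psi\,\partial_s\sigma_s=\int dP_\tau\psi(\dot\gamma_s)\,d\Pi+\tau'\int LP_\tau\psi\,d\mu_s .
\]
Let $\varphi\in\Lb$, $\varphi_s=Q_s\varphi$, $\ell=\log(1+\sigma_s/\epsilon)$ and $\psi=\varphi_s+\beta\ell$. Put
\[
I(s)=\frac d{ds}\int\varphi_s\sigma_s+\beta\frac d{ds}\Ent_\epsilon(\sigma_s),\qquad S^2=\int|\nabla\psi|^2\sigma_s=\int P_\tau|\nabla\psi|^2d\mu_s<\infty.
\]
By \eqref{HJ}, $I(s)\le-\frac12\int|\nabla\varphi_s|^2\sigma_s+\int\psi\,\partial_s\sigma_s$. Insert $\varphi_s=\psi-\beta\ell$ and $\sigma_s\nabla\ell=\nabla\sigma_s-\epsilon\nabla\ell$, and drop the nonpositive multiples of $|\nabla\ell|^2$:
\[
-\frac12\int|\nabla\varphi_s|^2\sigma_s\le-\frac{S^2}2+\beta\int\Gamma(\psi,\sigma_s)+r_\epsilon,\qquad r_\epsilon=|\beta|\int\frac{\epsilon|\nabla\varphi_s||\nabla\sigma_s|}{\sigma_s+\epsilon}.
\]
Furthermore $\int\Gamma(\psi,\sigma_s)=\E(\psi,\sigma_s)+\int\sigma_sZ\psi=\int[P_\tau(Z\psi)-LP_\tau\psi]\,d\mu_s$. Consequently
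\begin{align*}
I(s)\le r_\epsilon-\frac{S^2}2&+\int\big[dP_\tau\psi(\dot\gamma_s+\beta Z)+(\tau'-\beta)LP_\tau\psi(\gamma_s)\big]d\Pi\\
&+\beta\int\big[P_\tau(Z\psi)-Z(P_\tau\psi)\big]d\mu_s .
\end{align*}
The first integral is at most $S\sqrt{A(s)}$, by Cauchy-Schwarz and \eqref{BL}. The last term is at most $S|\beta|\Omega_\Pi(\max\tau)$, by Lemma \ref{comm}. Maximizing over $S$ gives
\[
I(s)\le r_\epsilon+\tfrac12\big(\sqrt{A(s)}+|\beta|\,\Omega_\Pi(\max\tau)\big)^2 .
\]
Integrate in $s$, and integrate the entropy term by parts. Since $\nabla\sigma_s=0$ on $\{\sigma_s=0\}$, dominated convergence gives $\int_0^1r_\epsilon\,ds\to0$ as $\epsilon\to0$. Also $\Ent_\epsilon(\sigma_s)$ decreases to $\Ent(\nu_s)$, and both are bounded in $s$. Finally take the supremum over $\varphi$.
\end{proof}

\begin{corollary}
For a regular plan $\Pi$ from $\nu\in\DD$ to $\mu\in\DD$ and $t>0$,
\begin{multline}\label{act}
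\frac12W_2^2(\HH_t\mu,\nu)+t\big(\Ent(\HH_t\mu)-\Ent(\nu)\big)\\
\le\frac12\int_0^1\Big(e^{-Kts}\|\dot\gamma_s+tZ\|_{L^2(\Pi)}+t\,\Omega_\Pi(t)\Big)^2ds .
\end{multline}
\end{corollary}
\begin{proof}
For a test plan take $\tau=\delta+(t-\delta)s$ and $\beta=\tau'$, and let $\delta\to0$ using Lemma \ref{flow}. In general take test plans $\Pi^k\nearrow\Pi$. Then use \eqref{mono}, $\HH_t\mu_1^k\nearrow\HH_t\mu$ and $\Omega_{\Pi^k}\le c_k^{-1/2}\Omega_\Pi$.
\end{proof}

\section{Wasserstein geodesics}
\noindent
To use \eqref{act} we need regular optimal plans. Since $X$ has no curvature bound of its own, we have to construct them. The first lemma uses only (H3). It is close to the characterization of (H3) by thick families of curves in \cite{CS}, and Step 3 uses the averaging of reparametrizations from \cite{ADS}.

\begin{lemma}\label{almost}
Any $\mu_0,\mu_1\in\DD$ are joined by regular plans with energy arbitrarily close to $W_2^2(\mu_0,\mu_1)$.
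\end{lemma}
\begin{proof}
\textbf{1.} Let $E,F$ be bounded sets of positive measure and $R>\sup_{E\times F}\de$. We claim that some test plan leads from $E$ to $F$ along curves of length at most $R$.

For rational $r>0$ consider all test plans that start in $E$ and have lengths at most $r$. Let $E_r$ be the essential union of the sets where their final densities are positive. Put $f(x)=R\wedge\inf\{r:x\in E_r\}$. Then $f=0$ a.e.\ on $E$, and $f\ge R\wedge\de(\cdot,E)$ a.e.

For every test plan $\Pi'$ we have $f(\gamma_1)\le f(\gamma_0)+\len\gamma$ almost surely. Otherwise there are rationals $r,r',\delta>0$ and a plan $\Pi$ as in the definition of $E_r$, with final density $p$, such that
\[
\Pi'\big(p(\gamma_0)>\delta,\ \len\gamma\le r',\ \gamma_1\notin E_{r+r'}\big)>0 .
\]
Condition $\Pi'$ on this event. The resulting initial density $q$ satisfies $q\le Cp$. So the conditioned plan can be glued to the test plan $(q/p)(\gamma_1)\Pi$, and the concatenation contradicts the definition of $E_{r+r'}$.

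By reversal, $|f(\gamma_1)-f(\gamma_0)|\le R\wedge\len\gamma$. Hence the indicator of $\{\de(\cdot,E)\le2R\}$ is a weak upper gradient of $R-f\in L^2$. By (H3), $f$ has a $1$-Lipschitz version. Thus $f<R$ a.e.\ on $F$, which proves the claim.

\textbf{2.} Partition $X$ into countably many Borel sets $A_i$ of diameter at most $\epsilon$. Let $\nu_0,\nu_1$ be the marginals of the restriction of an optimal coupling to $A_i\times A_j$. Consider countable sums of positive multiples of test plans, with lengths at most $\mathrm{dist}(A_i,A_j)+3\epsilon$ and endpoint marginals at most $\nu_0,\nu_1$. By exhaustion there is a maximal one. Its marginals equal $\nu_0,\nu_1$. Otherwise Step 1, applied to sets where the two remaining densities exceed some $\delta>0$, would enlarge it. Summing over $i,j$ gives a regular plan from $\mu_0$ to $\mu_1$ with $\|\len\gamma\|_{L^2}\le W_2(\mu_0,\mu_1)+3\epsilon$.

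\textbf{3.} It remains to turn a test plan $\Pi$ with bounded lengths into one with the same endpoints and energy at most $\int(\len\gamma)^2d\Pi+\epsilon$. Put $v=\delta+|\dot\gamma|\wedge M$, and let $\tilde\gamma$ be $\gamma$ in the new time $\int_0^sv/\int_0^1v$. Its energy is $\int_0^1v\cdot\int_0^1|\dot\gamma|^2/v$. As $M\to\infty$, this converges in $L^1(\Pi)$ to a limit that is at most $(\delta+\len\gamma)\len\gamma$. Since $\delta\le v\le\delta+M$, the time average of the laws of $\tilde\gamma_s$ has bounded density.

Extend $\tilde\gamma$ by constants outside $[0,1]$. Take the law of $s\mapsto\tilde\gamma((1+\delta)s-\xi)$, with $\xi$ uniform in $[0,\delta]$ and independent of $\gamma$. Now all marginals have uniformly bounded densities, the endpoints are unchanged, and the energy is multiplied by $1+\delta$.
\end{proof}

If $BL(K,N)$ holds, then Lemma \ref{almost}, \eqref{act} and \eqref{Omega} give, for $\mu,\nu\in\DD$ and $t\le1$,
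\begin{equation}\label{rough0}
\tfrac12W_2^2(\HH_t\mu,\nu)+t\big(\Ent(\HH_t\mu)-\Ent(\nu)\big)\le\tfrac12\big(e^{|K|t}W_2(\mu,\nu)+Ct\big)^2 .
\end{equation}
In particular, with $W=W_2(\mu,\nu)$ and a constant $C_0=C_0(K,\Lambda)$,
\begin{equation}\label{rough}
\frac{W_2^2(\HH_t\mu,\nu)-W^2}{2t}\le\Ent(\nu)-\Ent(\HH_t\mu)+C_0(W+W^2)+o(1)
\end{equation}
as $t\downarrow0$. For fixed $\nu$, the error is uniform for $\mu$ in $W_2$-bounded subsets of $\DD$.

The next proposition uses only \eqref{rough} with this uniformity. Step 1 follows \cite{DS}. Steps 3 and 4 adapt the $\log2$ arguments of Rajala and Sturm \cite{RS} and Gigli \cite{Gig12}.

\begin{proposition}\label{geo}
Assume \eqref{rough}. Then any $\mu_0,\mu_1\in\DD$ are joined by a unique optimal plan. It is regular and induced by a map, $s\mapsto\Ent(\mu_s)$ is continuous, and
\begin{equation}\label{rc}
\Ent(\mu_s)\le(1-s)\Ent(\mu_0)+s\Ent(\mu_1)+C_0s(1-s)(2W+W^2).
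\end{equation}
If $\mu_0,\mu_1$ have bounded densities and supports, it is a test plan.
\end{proposition}
\begin{proof}
\textbf{1.} By \eqref{rough} and \eqref{low}, for fixed $\nu\in\DD$ and $\eta$ in a bounded subset of $\DD$,
\begin{equation}\label{Ot}
W_2^2(\HH_t\eta,\nu)\le W_2^2(\eta,\nu)+O(t).
\end{equation}
Let $\eta^t\in\DD$ satisfy $W_2(\eta^t,\mu_0)\le sW+t^2$ and $W_2(\eta^t,\mu_1)\le(1-s)W+t^2$. Apply \eqref{rough} to $(\eta^t,\mu_0)$ and $(\eta^t,\mu_1)$, and add with weights $1-s$ and $s$. Since
\begin{equation}\label{tri}
(1-s)W_2^2(\cdot,\mu_0)+sW_2^2(\cdot,\mu_1)\ge s(1-s)W^2,
\end{equation}
we find that $\limsup_{t\to0}\Ent(\HH_t\eta^t)$ is at most the right side of \eqref{rc}.

For $s=\frac12$ such $\eta^t$ exist, by Lemma \ref{almost} and density of $\DD$. The family $\HH_t\eta^t$ is then tight as $t\to0$, and by \eqref{Ot} any limit point is a midpoint in $\DD$. Iteration and completeness give a geodesic, and hence an optimal plan.

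For an arbitrary geodesic choose $\eta^t$ within distance $t^2$ of $\mu_s$. By \eqref{Ot} with $\nu$ close to $\mu_s$, we have $\HH_t\eta^t\to\mu_s$. So \eqref{rc} holds along every geodesic. Applied to subintervals, it makes $\Ent(\mu_s)$ upper semicontinuous, and thus continuous.

\textbf{2.} Let $\Pi$ be optimal, with boundedly supported $\mu_0,\mu_1\le M\m$. Apply \eqref{rc} to $\Pi$ conditioned on $\{\gamma_s\in A\}$. By Jensen's inequality $-\log\m(A)\le\log(M/\mu_s(A))+C$, so $\Pi$ is a test plan. A general optimal plan with endpoints in $\DD$ is exhausted by increasing restrictions of this kind, so it is regular.

We now show that each plan of this kind is induced by a map. By exhaustion the same then holds for every optimal plan with endpoints in $\DD$. Uniqueness follows, since the average of two optimal plans is optimal.

\textbf{3.} Fix $r\in(0,1)$. We claim that $\gamma$ is $\Pi$-a.s.\ a function of $\gamma_r$. Let $\Sigma$ be the law of two samples $\gamma^1,\gamma^2$ of $\Pi$ that agree at time $r$ and are conditionally independent given this point. If the claim fails, then, after a possible reversal, $\Sigma(\gamma^1_s\ne\gamma^2_s)=p>0$ for some $s\in(r,1)$.

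Divide $[r,s]$ into $n$ equal intervals. For one of them, say $[s',s'']$, the event $\{\gamma^1_{s'}=\gamma^2_{s'},\ \gamma^1_{s''}\ne\gamma^2_{s''}\}$ has probability at least $p/n$. A fine enough finite Borel partition of $X$ separates half of these pairs at time $s''$. Choosing a union $A$ of its cells at random, we find $A$ with
\[
\Sigma\big(\gamma^1_{s'}=\gamma^2_{s'},\ \gamma^1_{s''}\in A,\ \gamma^2_{s''}\notin A\big)\ge p/8n .
\]
Let $\Pi^1,\Pi^2$ be the laws of $\gamma^1,\gamma^2$ given this event, and let $\Pi^0=\frac12(\Pi^1+\Pi^2)$. These plans are bounded by $(8n/p)\Pi$. So they are optimal, and the entropies $E_i(\cdot)$ of their marginals lie in $[-C,C+\log n]$. By \eqref{rc} on $[s',1]$ and on $[0,s'']$,
\[
|E_i(s'')-E_i(s')|\le C(1+\log n)/n .
\]
But $\frac12(E_1+E_2)-E_0$ equals $0$ at $s'$ and $\log2$ at $s''$. This is impossible for large $n$.

\textbf{4.} Suppose $\gamma$ is not a function of $\gamma_0$. The same construction with $r=0$ and $n=1$ gives mutually singular plans $\Pi^1,\Pi^2\le C\Pi$ with equal initial marginals. By Step 3 their marginals are mutually singular at all times in $(0,1)$. So $\frac12(E_1+E_2)-E_0$ equals $\log2$ on $(0,1)$ and $0$ at time $0$. This contradicts the continuity from Step 1.
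\end{proof}

\section{Examples}
\paragraph{\textbf{Smooth manifolds}}
Let $M$ be a closed connected Riemannian manifold and let $\alpha$ be smooth. Then (H1)--(H3) hold and $\lip f=|\nabla f|$ a.e. Condition (i) implies the pointwise inequality $\Gamma_2(f)\ge K|\nabla f|^2+(Lf)^2/N$ for smooth $f$. This inequality is equivalent to $\ric^N_{M,\alpha}\ge K$ \cite{Bak94}, and it implies (v) \cite{BaL,Wan}. So (i) can be replaced by $\ric^N_{M,\alpha}\ge K$, and the case $N=\infty$ is \cite[Theorem 1.1]{Ket}.

\smallskip
\paragraph{\textbf{Discontinuous drifts}}
Let $X\subset\R^n$ be a convex body with Lebesgue measure, and let $Z$ be a bounded Borel field with $\langle Z(x)-Z(y),x-y\rangle\le-K|x-y|^2$. Then $-\phi_s(\Pi)$ is $KW^2$-convex, so $CD^e(K,\infty)$ holds. On the unit disc one can take $K=0$ and $Z(x)=-x/|x|+(-x_2,x_1)$ with $Z(0)=0$. This field is not a gradient, it is discontinuous, and its divergence is unbounded.

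\smallskip
\paragraph{\textbf{Singular spaces}}
The spherical suspension over a circle of length less than $2\pi$ is an $RCD(1,2)$ space \cite{Ket15}. Let $Z$ generate its rotations. By Clairaut's relation $\phi_s(\Pi)$ is linear in $s$, so $CD^e(1,\infty)$ holds.

\smallskip
\paragraph{\textbf{Spaces without a Ricci bound}}
Let $F$ be bounded and Lipschitz. Replacing $(\m,\alpha)$ by $(e^{-F}\m,\alpha+dF)$ preserves (H1)--(H3) and changes $h_\Pi$ by a constant. So it preserves $CD^e(K,N)$. In the examples above, let $F$ have a concave kink along a hypersurface. The new metric measure space then satisfies no condition $CD(K',\infty)$, but Theorem \ref{main} still applies.

\section{Evolution variational inequality}
\begin{proposition}\label{toevi}
Assume $BL(K,N)$. Then $h_\Pi$ is $(K,N)$-convex for every optimal plan with endpoints in $\DD$, and $\HH_t\mu$ is an $EVI_{K,N}$-flow curve for every $\mu\in\DD$.
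\end{proposition}
\begin{proof}
By \eqref{rough}, Proposition \ref{geo} applies. Let $\Pi$ be the optimal plan from $\mu_0$ to $\mu_1$ and put $h=h_\Pi$. We write $\frac{d^+}{dt}$ for the upper right derivative at $t=0$.

\textbf{1.} Apply \eqref{act} to the reversed plan. By \eqref{Omega} its right side is $\frac12W^2-t(\frac K2W^2+\phi_1(\Pi))+o(t)$. With Lemma \ref{flow} we get
\[
\frac{d^+}{dt}\frac12W_2^2(\HH_t\mu_0,\mu_1)\le h(1)-h(0)-\frac K2W^2 .
\]
Use this on $[0,s]$. The inequality
$W_2^2(\HH_t\mu_0,\mu_1)\le\frac1sW_2^2(\HH_t\mu_0,\mu_s)+\frac1{1-s}W_2^2(\mu_s,\mu_1)$
is an equality at $t=0$, so
\begin{equation}\label{loc}
\frac{d^+}{dt}\frac12W_2^2(\HH_t\mu_0,\mu_1)\le\liminf_{s\downarrow0}\frac{h(s)-h(0)}s .
\end{equation}

\textbf{2.} Suppose $\Pi$ is a test plan. Let $0\le a\in C_c^\infty(0,1)$, $\eta\in\R$ and $b=a'+2\eta a/N$. Apply Proposition \ref{action} with $\tau=ta+\delta$ and $\beta=tb$, where $0<\delta<t$. Since $\kappa(\tau)=\frac{2\tau}N(1+O(\tau))$,
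\[
A(s)\le e^{-2K\tau}\big(W^2+2tb\,\partial_s\phi_s(\Pi)\big)+2ta\eta^2/N+O(t^2).
\]
Let $\delta\to0$, subtract $W^2/2$, divide by $t$ and let $t\to0$. By Lemma \ref{flow} and \eqref{Omega},
\[
-\int_0^1b'h\,ds\le\int_0^1a\,(\eta^2/N-KW^2)\,ds .
\]
This says $h''\ge KW^2+(2\eta h'-\eta^2)/N$ weakly. For $\eta=0$ it shows that the continuous function $h$ is semiconvex, so $h''$ is a measure with nonnegative singular part. The supremum over rational $\eta$ then gives $h''\ge KW^2+(h')^2/N$. By \eqref{sturm}, $KW^2<N\pi^2$ and $h\le\bar h$.

In general take optimal test plans $\Pi^k\nearrow\Pi$. By \eqref{mono}, $h_{\Pi^k}\to h$ pointwise. The case $KW^2=N\pi^2$ cannot occur, since then $\bar h_{\Pi^k}(\frac12)\to-\infty$. So again $h\le\bar h$. The same applies on subintervals.

\textbf{3.} By Step 2 the right side of \eqref{loc} is at most $\bar h'(0)=\Phi(W,D(\Pi))$. By the semigroup property, \eqref{evi} holds at every time for the upper right derivative. Finally, \eqref{rough0} with both measures equal to $\HH_t\mu$ gives
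\[
W_2^2(\HH_t\mu,\HH_{t+r}\mu)\le2r\big(G(t)-G(t+r)\big),\qquad G(t)=\Ent(\HH_t\mu)-C^2t/2,
\]
for $r\le1$. So $G$ is nonincreasing. Summing over disjoint intervals and using Cauchy-Schwarz, we see that $\HH_t\mu$ is locally absolutely continuous.
\end{proof}

\begin{proposition}\label{tocd}
If $\HH_t\mu$ is an $EVI_{K,N}$-flow curve for every $\mu\in\DD$, then $CD^e(K,N)$ holds.
\end{proposition}
\begin{proof}
\textbf{1.} Put $W_r=W_2(\HH_r\mu,\nu)$. Since $\Phi(W,D)\le D-\frac K2W^2$ and $|\phi_1|\le\Lambda W$,
\[
\frac d{dr}\frac12W_r^2\le\Ent(\nu)-\Ent(\HH_r\mu)+C_0(W_r+W_r^2)\qquad\text{for a.e.\ }r.
\]
By \eqref{low} and Gronwall's lemma, $W_r^2\le W_0^2+O(r)$, uniformly for bounded $W_0$. Also $\Ent(\HH_r\mu)\ge\Ent(\HH_t\mu)-\Lambda^2t/4$ for $r\le t$. Integration over $[0,t]$ gives \eqref{rough}, so Proposition \ref{geo} applies.

\textbf{2.} Let $\Pi^t$ be the optimal plan from $\HH_t\mu$ to $\nu$. We claim $D(\Pi^t)\to D(\Pi^0)$ as $t\to0$. By \eqref{rc}, the marginals of all $\Pi^t$, $t\le1$, lie in a family $\mathcal K$ with bounded entropies and second moments. The energies are bounded too, so the plans are tight. By uniqueness they converge weakly to $\Pi^0$.

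For a form $\chi\,dg$ with $\chi,g\in\Lb$, the line integral $\int\chi(\gamma)\,d(g\circ\gamma)$ is continuous on geodesics and bounded by $C|\dot\gamma|$. So its $\Pi^t$-mean converges. Finite sums of such forms approximate $\alpha$ in the seminorm $\sup_{\eta\in\mathcal K}\|\cdot\|_{L^2(\eta)}$. Indeed, by \eqref{gen}, tightness and uniform integrability, $\alpha$ is approximated by finite sums $\sum1_{A_k}dg_k$, and the indicators can then be approximated by Lipschitz functions. This proves the claim. Integrating \eqref{evi} and using continuity of $\Phi$, we get
\begin{equation}\label{evi0}
\frac{d^+}{dt}\frac12W_2^2(\HH_t\mu,\nu)\le\Phi\big(W_2(\mu,\nu),D(\Pi^0)\big)\qquad\text{for all }\mu,\nu\in\DD.
\end{equation}

\textbf{3.} Let $\Pi$ be the optimal test plan between two measures with bounded densities and supports, and let $s\in(0,1)$. Apply \eqref{evi0} to $(\mu_s,\mu_0)$ and $(\mu_s,\mu_1)$, and call the right sides $\Phi_-$ and $\Phi_+$. Since \eqref{tri} is an equality at $\mu_s$, we have $(1-s)\Phi_-+s\Phi_+\ge0$. In particular, both are finite.

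By uniqueness, the two plans involved are restrictions of $\Pi$. Hence $\Phi_-=-s\,k'(s-)$ and $\Phi_+=(1-s)k'(s+)$, where $k$ agrees with $h_\Pi$ at $0,s,1$ and solves the equation in \eqref{ode} on $[0,s]$ and on $[s,1]$. So $k'(s+)\ge k'(s-)$, and \eqref{sturm} applies to $k$. It gives $KW^2<N\pi^2$ and $h_\Pi(s)=k(s)\le\bar h_\Pi(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{ctrl} and Lemma \ref{stable} give (ii)$\Rightarrow$(iv). Proposition \ref{dual} gives (iv)$\Rightarrow$(v). Propositions \ref{toboch} and \ref{fromboch} give (v)$\Leftrightarrow$(i) and the $L^1$ gradient estimate. Propositions \ref{toevi} and \ref{tocd} give (v)$\Rightarrow$(iii)$\Rightarrow$(ii). The statements on optimal plans are in Propositions \ref{geo} and \ref{toevi}.

By \eqref{control} with $s=t$, $\HH_t$ extends from the dense set $\DD$ to a continuous semigroup on $\PP$. By lower semicontinuity, \eqref{rough0} persists for all $\mu\in\PP$. So $\HH_t\mu\in\DD$ for $t>0$, and $\HH_t\mu$ is an $EVI_{K,N}$-flow curve starting at $\mu$.
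\end{proof}

\begin{remark}\label{auto}
Gradients are stable if $\lip f=|\nabla f|$ a.e.\ for Lipschitz $f$. By \cite{Che} this holds on doubling spaces with a $2$-Poincar\'e inequality. An $RCD(K',\infty)$ space satisfies (H1)--(H3), and $BL(K',\infty)$ for $\alpha=0$ \cite{AGS14b,AGMR}. So it has stable gradients by Theorem \ref{main}. Finally, Proposition \ref{dual} uses stability only for $\sigma=P_t^*g$, and for bounded $\sigma$ it follows from \eqref{density}. Hence it is not needed if $P_t^*$ preserves $L^\infty$, for instance if $\alpha=0$. In all these cases (iv) is the Wasserstein control alone.
\end{remark}

\end{document}
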